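\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Bilinear Bochner-Riesz means and second differences]{Bilinear Bochner-Riesz means for convex domains and second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short and elementary proof of the theorem of Bhojak, Choudhary and Shrivastava that the bilinear Bochner-Riesz means of any positive index, for any bounded convex domain in the plane, are bounded on $L^{p_1}(\R)\times L^{p_2}(\R)$ when $2\leq p_1,p_2\leq\infty$. The proof uses concavity along lines, the Cauchy-Schwarz inequality and Plancherel's theorem. It also gives a pointwise estimate, and a constant whose dependence on the domain is of the optimal order.
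\end{abstract}
\subjclass[2020]{Primary 42B15, 42B25}
\maketitle
\tableofcontents

\section{Introduction}
A bounded function $m$ on $\R^2$ defines the bilinear multiplier operator
\[
T_m(f,g)(x)=\int_\R\int_\R m(\xi,\eta)\hat f(\xi)\hat g(\eta)e^{2\pi ix(\xi+\eta)}\,d\xi\,d\eta,\qquad f,g\in\mathcal S(\R),
\]
where $\hat f(\xi)=\int f(y)e^{-2\pi iy\xi}\,dy$. The bilinear Bochner-Riesz problem on the line asks when the inequality
\begin{equation}\label{Lp}
\|T_m(f,g)\|_{p_3}\leq C\|f\|_{p_1}\|g\|_{p_2},\qquad \frac1{p_1}+\frac1{p_2}=\frac1{p_3},
\end{equation}
holds for $m=(1-\xi^2-\eta^2)_+^\lambda$. Throughout the paper the three exponents are related as in \eqref{Lp}, and they may be infinite.

Bernicot and Germain \cite{BG} approached this problem through symbols supported near a curve. Bernicot, Grafakos, Song and Yan \cite{BGSY} treated the Banach triangle $1\leq p_1,p_2,p_3\leq\infty$ for $\lambda>0$, and also considered higher dimensions. For later progress, including maximal estimates, see Jeong, Lee and Vargas \cite{JLV}, Jeong and Lee \cite{JL}, and Kaur and Shrivastava \cite{KS}. Recently Honz\'ik and Male\v cek \cite{HM} gave a short proof of the $L^2\times L^2\to L^1$ bound, based on a Fourier expansion of the radial profile of the symbol.

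The index $\lambda=0$ belongs to time-frequency analysis. Grafakos and Li proved \eqref{Lp} for the disc in the local $L^2$ range \cite{GL1}, and a recent preprint of theirs \cite{GL2} covers the open Banach triangle.

Bhojak, Choudhary and Shrivastava \cite{BCS} replaced the disc by an arbitrary bounded convex domain and obtained \eqref{Lp} for $\lambda>0$ and $p_1,p_2\geq2$. Theirs is the only proof of this theorem that we know of. It smooths and decomposes the boundary as in Seeger and Ziesler \cite{SZ}, estimates the kernel of each piece, and dominates the pieces by a bilinear Kakeya maximal function. The pieces are then summed by means of vector-valued bounds for that maximal function and Rubio de Francia's inequality \cite{Rubio}.

None of these steps is needed here. We replace them by two observations.
\begin{itemize}
\item On every line, the second difference of the symbol with step $h$ has $L^1$ norm $O(h^{1+\alpha})$, where $\alpha=\min\{\lambda,1\}$. This is because a second difference has integral zero, and concavity fixes its sign except near two points (Lemma \ref{line}).
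\item This bound, on horizontal and vertical lines only, controls $T_m(f,g)(x)$ by $L^2$ averages of $f$ and $g$ around $x$ (Lemma \ref{block}).
\end{itemize}
The complete proof is in Sections \ref{sec:aux} and \ref{sec:proof}.

The tools are classical. Dividing by a sine on a dyadic block is the device behind the theorems of Bernstein and Zygmund on absolutely convergent Fourier series \cite[Chapter VI, \S3]{Zyg}, and our use of the Cauchy-Schwarz inequality is Schur's test. The closest earlier idea in the bilinear theory is in \cite{BGSY}, where $L^1$ smoothness of order greater than one in one variable, uniformly in the other, is used to prove $L^2\times L^2\to L^1$ bounds. Pointwise control by products of $L^2$ averages is familiar from the work of Tomita \cite{Tom} and of Miyachi and Tomita \cite{MT}, where it comes from $L^2$ Sobolev norms of the symbol. Our point is that Schur's test yields such control from $L^1$ smoothness in each variable separately, and that convexity supplies this smoothness at once.

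\section{Main results}
\subsection{The estimate for convex domains}
Let $\Omega\subset\R^2$ be a bounded open convex set with $0\in\Omega$, and choose $0<r\leq R$ such that
\[
B(0,r)\subset\Omega\subset B(0,R).
\]
The Minkowski functional $\rho(\zeta)=\inf\{t>0:\zeta/t\in\Omega\}$ is nonnegative and convex, and $\Omega=\{\rho<1\}$. It is subadditive and satisfies $\rho(\zeta)\leq|\zeta|/r$, so it is Lipschitz with constant $1/r$. For $\lambda>0$ we write
\[
\B_\Omega^\lambda=T_m,\qquad m=(1-\rho)_+^\lambda,
\]
and from now on $m$ denotes this symbol. Let $M$ be the Hardy-Littlewood maximal operator and put $M_2f=(M|f|^2)^{1/2}$. We write $C_\lambda$ for a constant depending only on $\lambda$, which may change from one occurrence to the next.

\begin{theorem}\label{BR}
Let $\lambda>0$ and $2\leq p_1,p_2\leq\infty$. There is a constant $K\leq C_\lambda(1+\log(R/r))^2$ such that for all $f,g\in\mathcal S(\R)$,
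\begin{equation}\label{main}
\|\B_\Omega^\lambda(f,g)\|_{p_3}\leq K\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
Moreover, for every $x\in\R$,
\begin{equation}\label{pointwise}
|\B_\Omega^\lambda(f,g)(x)|\leq K\,M_2f(x)\,M_2g(x).
\end{equation}
\end{theorem}

Inequality \eqref{main}, with a constant depending on $\Omega,\lambda,p_1,p_2$, is \cite[Theorem 2.1]{BCS}. Since convexity is preserved by linear maps, the usual duality argument enlarges its range.

\begin{coro}\label{banach}
Inequality \eqref{main} holds, with a constant of the same form, whenever $1\leq p_1,p_2,p_3\leq\infty$.
\end{coro}

\subsection{The maximal operator}
The pointwise estimate also controls
\[
\B_{\Omega,*}^\lambda(f,g)(x)=\sup_{t>0}|\B_{t\Omega}^\lambda(f,g)(x)|.
\]

\begin{coro}\label{maximal}
Let $\lambda>0$ and $f,g\in\mathcal S(\R)$. If $2<p_1,p_2\leq\infty$, then
\[
\|\B_{\Omega,*}^\lambda(f,g)\|_{p_3}\leq C(\Omega,\lambda,p_1,p_2)\|f\|_{p_1}\|g\|_{p_2}.
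\]
If $\min\{p_1,p_2\}=2$, the same holds with the $L^{p_3,\infty}$ quasinorm on the left.
\end{coro}

\section{Auxiliary results for Theorem \ref{BR}}\label{sec:aux}
For $h>0$ and a function $F$ on $\R$, let
\[
\Delta_hF(t)=2F(t)-F(t+h)-F(t-h).
\]
Put $\alpha=\min\{\lambda,1\}$ and
\[
\omega(h)=32\max\{\lambda,1\}\,\min\{(h/r)^\alpha,\ 1,\ R/h\}.
\]
The first lemma contains all the geometry that we need.

\begin{lemma}\label{line}
Let $F(t)=m(\zeta+tv)$, where $\zeta,v\in\R^2$ and $|v|=1$. Then
\[
\|\Delta_hF\|_1\leq h\,\omega(h)\qquad\text{for all }h>0.
\]
\end{lemma}

\begin{proof}
We may assume that the line meets $\Omega$, say for $t\in(a,b)$, where $b-a\leq2R$. The function $u(t)=(1-\rho(\zeta+tv))_+$ takes values in $[0,1]$ and is Lipschitz with constant $1/r$. It vanishes outside $(a,b)$ and is concave on $[a,b]$.

Let $\phi:[0,1]\to[0,1]$ be concave and nondecreasing, with $\phi(0)=0$ and $|\phi(s)-\phi(s')|\leq|s-s'|^\alpha$. Then $G=\phi\circ u$ also vanishes outside $(a,b)$ and is concave on $[a,b]$. Hence $\Delta_hG(t)\geq0$ unless $t$ is within distance $h$ of $a$ or $b$. These exceptional $t$ form a set of measure at most $4h$, and $|\Delta_hG|\leq2\min\{(h/r)^\alpha,1\}$ everywhere. Since $\int\Delta_hG=0$, it follows that
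\[
\|\Delta_hG\|_1=2\int_{\{\Delta_hG<0\}}|\Delta_hG|\leq16h\min\{(h/r)^\alpha,1\}.
\]
We also have the trivial bound $\|\Delta_hG\|_1\leq4\|G\|_1\leq8R$.

It remains to note that $F=u^\lambda$. If $\lambda\leq1$, take $\phi(s)=s^\lambda$. If $\lambda>1$, apply the two bounds to $\phi_1(s)=s$ and to $\phi_2(s)=s-s^\lambda/\lambda$, and use $s^\lambda=\lambda(\phi_1(s)-\phi_2(s))$.
\end{proof}

Next, consider the bilinear form
\[
\Lambda(f,g)=\iint m(\xi,\eta)\hat f(\xi)\hat g(\eta)\,d\xi\,d\eta.
\]
It is continuous on $L^2(\R)\times L^2(\R)$ because $m\in L^2(\R^2)$. We estimate it on functions that live on the sets
\[
E_h=\{y\in\R:\ \tfrac14<h|y|\leq\tfrac12\},\qquad h>0.
\]

\begin{lemma}\label{block}
If $f,g\in L^2(\R)$ vanish outside $E_h$ and $E_k$ respectively, then
\[
|\Lambda(f,g)|^2\leq h\,\omega(h)\|f\|_2^2\cdot k\,\omega(k)\|g\|_2^2.
\]
\end{lemma}

\begin{proof}
On $E_h$ we have $4\sin^2(\pi hy)\geq2$. We can therefore write
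\[
f(y)=4\sin^2(\pi hy)f_0(y)=(2-e^{2\pi ihy}-e^{-2\pi ihy})f_0(y)
\]
with $\|f_0\|_2\leq\frac12\|f\|_2$. This says that $\hat f=\Delta_h\hat f_0$. In the same way $\hat g=\Delta_k\hat g_0$ with $\|g_0\|_2\leq\frac12\|g\|_2$. Translating the variables of integration moves the differences onto the symbol:
\[
\Lambda(f,g)=\iint\mu(\xi,\eta)\hat f_0(\xi)\hat g_0(\eta)\,d\xi\,d\eta,\qquad\mu=\Delta_h^\xi\Delta_k^\eta m.
\]
Here the superscript shows the variable in which a difference acts. Now
\[
\mu(\cdot,\eta)=2\Delta_hm(\cdot,\eta)-\Delta_hm(\cdot,\eta+k)-\Delta_hm(\cdot,\eta-k),
\]
and there is a similar formula for $\mu(\xi,\cdot)$. Lemma \ref{line}, on horizontal and on vertical lines, gives
\[
\sup_\eta\int|\mu(\xi,\eta)|\,d\xi\leq4h\,\omega(h),\qquad
\sup_\xi\int|\mu(\xi,\eta)|\,d\eta\leq4k\,\omega(k).
\]
By the Cauchy-Schwarz inequality and Plancherel's theorem,
\begin{align*}
|\Lambda(f,g)|^2&\leq\iint|\mu|\,|\hat f_0(\xi)|^2\,d\xi\,d\eta\ \iint|\mu|\,|\hat g_0(\eta)|^2\,d\xi\,d\eta\\
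&\leq4k\,\omega(k)\|f_0\|_2^2\cdot4h\,\omega(h)\|g_0\|_2^2.
\end{align*}
The bounds for $\|f_0\|_2$ and $\|g_0\|_2$ finish the proof.
\end{proof}

\section{Proof of Theorem \ref{BR}: Summing over dyadic scales}\label{sec:proof}
In this section $h$ and $k$ run over $\{2^j:j\in\Z\}$, so that the sets $E_h$ partition $\R\setminus\{0\}$. Let
\[
A_hf(x)=\Big(h\int_{|y|\leq\frac1{2h}}|f(x+y)|^2\,dy\Big)^{1/2}
\]
be the $L^2$ average of $f$ over the interval of length $1/h$ centred at $x$.

Fix $x$ and observe that $\B_\Omega^\lambda(f,g)(x)=\Lambda(f(x+\cdot),g(x+\cdot))$. We expand
\[
f(x+\cdot)=\sum_h\chi_{E_h}f(x+\cdot),\qquad g(x+\cdot)=\sum_k\chi_{E_k}g(x+\cdot).
\]
Both series converge in $L^2$. The continuity of $\Lambda$ and Lemma \ref{block} therefore give
\begin{equation}\label{key}
|\B_\Omega^\lambda(f,g)(x)|\leq\Big(\sum_h\omega(h)^{1/2}A_hf(x)\Big)\Big(\sum_k\omega(k)^{1/2}A_kg(x)\Big).
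\end{equation}

Set $K=\big(\sum_h\omega(h)^{1/2}\big)^2$. The terms with $h\leq r$ and those with $h\geq R$ form two geometric series, each with sum at most $C_\lambda$. There are at most $1+\log_2(R/r)$ other terms, each at most $C_\lambda$. Thus $K\leq C_\lambda(1+\log(R/r))^2$.

Since $A_hf\leq M_2f$, inequality \eqref{key} implies \eqref{pointwise}. For $2\leq p\leq\infty$ we have $\|A_hf\|_p\leq\|f\|_p$, because $(A_hf)^2$ is an average of translates of $|f|^2$ and $p/2\geq1$. Hence the first factor in \eqref{key} has $L^{p_1}$ norm at most $K^{1/2}\|f\|_{p_1}$, and the second has $L^{p_2}$ norm at most $K^{1/2}\|g\|_{p_2}$. H\"older's inequality now gives \eqref{main}.\qed

\section{Proofs of the corollaries: Duality and dilation}
\begin{proof}[Proof of Corollary \ref{banach}]
By Theorem \ref{BR} and the symmetry between the two variables, we may assume that $p_1<2$. Then
\[
\frac1{p_3'}+\frac1{p_2}=\frac1{p_1'}<\frac12,
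\]
so $p_3',p_2>2$. The map $L(\xi,\eta)=(-\xi-\eta,\eta)$ is a measure preserving linear involution of norm at most $2$. The convex domain $L\Omega$ has Minkowski functional $\rho\circ L$, and it lies between $B(0,r/2)$ and $B(0,2R)$. For $w\in\mathcal S(\R)$, the change of variables $L$ gives
\[
\int\B_\Omega^\lambda(f,g)\,w
=\iint m(\xi,\eta)\hat f(\xi)\hat g(\eta)\hat w(-\xi-\eta)\,d\xi\,d\eta
=\int f\,\B_{L\Omega}^\lambda(w,g).
\]
By Theorem \ref{BR} for $L\Omega$, the modulus of the last integral is at most
\[
C_\lambda(1+\log(4R/r))^2\|f\|_{p_1}\|w\|_{p_3'}\|g\|_{p_2}.
\]
Take the supremum over $w$ with $\|w\|_{p_3'}\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maximal}]
Dilating $\Omega$ does not change $R/r$. Hence \eqref{pointwise} yields
\[
\B_{\Omega,*}^\lambda(f,g)\leq C_\lambda(1+\log(R/r))^2\,M_2f\,M_2g.
\]
By the Hardy-Littlewood maximal theorem, $M_2$ is bounded on $L^p$ for $2<p\leq\infty$ and maps $L^2$ into $L^{2,\infty}$. The two assertions follow from H\"older's inequality in its strong and weak forms.
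\end{proof}

\section{An example for sharpness of the constant}
At the point $p_1=p_2=p_3=\infty$, the squared logarithm in Theorem \ref{BR} cannot be improved.

\begin{proposition}
Let $N>8$ and $\Omega=(-1,N)^2$, so that we may take $r=1$ and $R=\sqrt2N$. There is a nonzero $f\in\mathcal S(\R)$ with
\[
\|\B_\Omega^\lambda(f,f)\|_\infty\geq c\,2^{-\lambda}(\log(N/8))^2\|f\|_\infty^2,
\]
where $c>0$ is an absolute constant.
\end{proposition}

\begin{proof}
Choose a smooth even function $\beta$, supported in $\{1\leq|\xi|\leq N/2\}$, which increases on $[1,2]$, equals $1$ on $[2,N/4]$ and decreases on $[N/4,N/2]$. Define $f$ by $\hat f(\xi)=\beta(\xi)/\xi$. The function $\operatorname{Si}(t)=\int_0^ts^{-1}\sin s\,ds$ is bounded, and integration by parts gives
\[
f(x)=2i\int_0^\infty\beta(\xi)\frac{\sin(2\pi x\xi)}{\xi}\,d\xi=-2i\int_0^\infty\beta'(\xi)\operatorname{Si}(2\pi x\xi)\,d\xi.
\]
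Thus $\|f\|_\infty\leq4\|\operatorname{Si}\|_\infty$.

For this domain $\rho(\xi,\eta)=\max\{-\xi,-\eta,\xi/N,\eta/N\}$. On the support of $\hat f(\xi)\hat f(\eta)$, the symbol $m$ vanishes unless $\xi,\eta>0$, and in that case it is at least $2^{-\lambda}$. Therefore
\[
\B_\Omega^\lambda(f,f)(0)\geq2^{-\lambda}\Big(\int_2^{N/4}\frac{d\xi}{\xi}\Big)^2=2^{-\lambda}(\log(N/8))^2.
\]
Since $\B_\Omega^\lambda(f,f)$ is continuous, the proposition follows.
\end{proof}

\section{Further discussions}
The proof of Theorem \ref{BR} uses the symbol only through Lemma \ref{line}. It therefore applies to every continuous, compactly supported symbol whose horizontal and vertical sections $F$ satisfy $\|\Delta_hF\|_1\leq h\,\omega(h)$ for some function $\omega$ with $\sum_{j\in\Z}\omega(2^j)^{1/2}<\infty$. For instance, $(1-\rho^2)_+$ is concave on $\overline\Omega$ and Lipschitz with constant $2/r$. The proof of Lemma \ref{line}, with $r/2$ in place of $r$, thus covers $(1-\rho^2)_+^\lambda$, and in particular the classical symbol $(1-\xi^2-\eta^2)_+^\lambda$.

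The series defining $K$ diverges when $\alpha=0$, so the method says nothing about $\lambda=0$. The bounds for the bilinear Kakeya maximal function in \cite{BCS} are of independent interest. They are neither used nor reproved here.

\begin{thebibliography}{99}

\bibitem{BG} F. Bernicot and P. Germain, \emph{Boundedness of bilinear multipliers whose symbols have a narrow support}, J. Anal. Math. \textbf{119} (2013), 166--212.

\bibitem{BGSY} F. Bernicot, L. Grafakos, L. Song and L. Yan, \emph{The bilinear Bochner-Riesz problem}, J. Anal. Math. \textbf{127} (2015), 179--217.

\bibitem{BCS} A. Bhojak, S. S. Choudhary and S. Shrivastava, \emph{Bilinear Bochner-Riesz means for convex domains and Kakeya maximal function}, arXiv:2305.04077.

\bibitem{GL1} L. Grafakos and X. Li, \emph{The disc as a bilinear multiplier}, Amer. J. Math. \textbf{128} (2006), 91--119.

\bibitem{GL2} L. Grafakos and X. Li, \emph{On the bilinear ball multiplier}, arXiv:2612.39957.

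\bibitem{HM} P. Honz\'ik and M. Male\v cek, \emph{Boundedness of bilinear radial Fourier multipliers}, arXiv:2601.09412.

\bibitem{JL} E. Jeong and S. Lee, \emph{Maximal estimates for the bilinear spherical averages and the bilinear Bochner-Riesz operators}, arXiv:1903.07980.

\bibitem{JLV} E. Jeong, S. Lee and A. Vargas, \emph{Improved bound for the bilinear Bochner-Riesz operator}, Math. Ann. \textbf{372} (2018), 581--609.

\bibitem{KS} J. Kaur and S. Shrivastava, \emph{Maximal estimates for bilinear Bochner-Riesz means}, arXiv:2010.06843.

\bibitem{MT} A. Miyachi and N. Tomita, \emph{Minimal smoothness conditions for bilinear Fourier multipliers}, Rev. Mat. Iberoam. \textbf{29} (2013), 495--530.

\bibitem{Rubio} J. L. Rubio de Francia, \emph{A Littlewood-Paley inequality for arbitrary intervals}, Rev. Mat. Iberoam. \textbf{1} (1985), no. 2, 1--14.

\bibitem{SZ} A. Seeger and S. Ziesler, \emph{Riesz means associated with convex domains in the plane}, Math. Z. \textbf{236} (2001), 643--676.

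\bibitem{Tom} N. Tomita, \emph{A H\"ormander type multiplier theorem for multilinear operators}, J. Funct. Anal. \textbf{259} (2010), 2028--2044.

\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
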